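\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}

\title{Log-concavity and self-similar gelation\\ for the diagonal coagulation kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The self-similar gelling profiles of Smoluchowski's equation with the diagonal kernel of homogeneity $\gamma>1$ solve a delay equation that contains an unknown exponent $b$. Bonacini, Niethammer and Vel\'azquez showed by a perturbation argument that, for large $\gamma$, some value of $b$ gives a positive and exponentially decaying profile. We give a short elementary proof of their theorem by shooting on log-concavity. The proof covers every $\gamma>1$. A separate comparison argument shows that the value of $b$ is unique, as conjectured by Leyvraz.
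\end{abstract}

\tableofcontents


\section{Introduction} \label{sect:intro}

In Smoluchowski's model of coagulation, the density $f(\xi,t)$ of clusters of size $\xi$ evolves by
\begin{equation*}
\partial_t f(\xi,t) = \frac12\int_0^{\xi} K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)\de \eta - f(\xi,t)\int_0^\infty K(\xi,\eta)f(\eta,t)\de \eta\,.
\end{equation*}
For many kernels $K$ of homogeneity $\gamma>1$, mass escapes to infinite size in finite time \cite{EMP02,Jeon98}. This is called gelation, and its onset is believed to be self-similar. That belief is a theorem for the solvable kernel $K=\xi\eta$ \cite{MP04}, and profiles for kernels close to that one are studied in \cite{BreFon14}.

This paper concerns the diagonal kernel $K(\xi,\eta)=\xi^{1+\gamma}\delta(\xi-\eta)$, for which only clusters of equal size merge:
\begin{equation} \label{eq:diag}
\partial_t f(\xi,t) = \frac14\Bigl(\frac{\xi}{2}\Bigr)^{\gamma+1} f(\xi/2,t)^2 - \xi^{\gamma+1} f(\xi,t)^2\,.
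\end{equation}
Self-similar solutions for $\gamma<1$ were constructed in \cite{Ley05,NV11}. We assume throughout that $\gamma>1$, and we write $\theta:=2^{\gamma-1}>1$.


\subsection{Self-similar profiles}

Let $T$ be the gelation time and let $b>0$. We look for solutions to \eqref{eq:diag} of the form
\begin{equation*}
f(\xi,t)=\frac{\Phi(x)}{(T-t)\,\xi^{\gamma+1}}\,,\qquad x=(T-t)^b\xi\,,
\end{equation*}
that have a finite positive limit as $t\to T^-$. After a normalization, this leads to
\begin{equation} \label{eq:Phi}
\begin{cases}
bx\Phi'(x) = \Phi(x) - \theta\,\Phi(x/2)^2 + \Phi(x)^2 & \text{for } x>0,\\
x^{-1/b}\Phi(x) \to 1 & \text{as } x\to0^+,
\end{cases}
\end{equation}
for $\Phi\in C^1((0,\infty))$. Scaling does not determine $b$. It has to be selected by asking that $\Phi$ be nonnegative and decay exponentially.


\subsection{The shooting criterion}

On the basis of numerical computations, Leyvraz \cite[Section~5]{Ley05} conjectured that exactly one value of $b$ is selected in this way. He located it at the transition between solutions that change sign and solutions for which $\Phi$ stays away from zero at infinity.

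The closest rigorous result is due to Bonacini, Niethammer and Vel\'azquez. They prove in \cite[Theorem~5.1]{BNV} that for all sufficiently large $\gamma$ there is a value $\bar b(\gamma)$ for which \eqref{eq:Phi} has a positive solution with exponential decay. Their construction also gives local uniqueness of $\bar b(\gamma)$ and the limit $\bar b(\gamma)\to1$ as $\gamma\to\infty$. They linearize at an explicit solution of the problem with $\gamma=\infty$ and compute the fundamental solution of the linearization by Laplace transform. They then solve a fixed point problem, prove that its solution is differentiable in the parameters, and apply the implicit function theorem. We know of no other proof.

The obstacle to direct shooting is pointed out in \cite{BNV}. The solutions that stay away from zero oscillate around an unstable constant, so it is not clear that they form an open set. We avoid this question by shooting on a different property. Write $\Phi(x)=yH(y)$ with $y=x^{1/b}$, and ask whether $H$ is \emph{log-concave} up to its first zero. A failure of log-concavity is visible at a finite point, so it is an open condition. The equation forces log-concavity to be strict, so being log-concave and reaching zero is an open condition too. At the largest $b$ for which $H$ is log-concave, $H$ is therefore positive everywhere. Being decreasing and log-concave, it decays exponentially.

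This gives existence for every $\gamma>1$, together with an explicit rate for $\bar b(\gamma)\to1$ (Theorem~\ref{thm:exist}). For $\gamma>3$, a range that contains the theorem of \cite{BNV}, the whole proof consists of Lemma~\ref{lem:mono} and Section~\ref{sect:exist}. The range $1<\gamma\leq3$ needs one more observation, Lemma~\ref{lem:sign}. In Section~\ref{sect:unique} we prove that $\bar b(\gamma)$ is unique among all $b>0$ (Theorem~\ref{thm:unique}). The proofs use only calculus and Gronwall's inequality. Ideas taken from earlier work are credited where they appear.


\section{Monotonicity and change of sign} \label{sect:prelim}

As in \cite{Ley05,BNV}, we set
\begin{equation} \label{eq:var}
\Phi(x)=yH(y),\qquad y=x^{1/b},\qquad q=2^{-1/b},\qquad \sigma=\theta q^2,
\end{equation}
so that \eqref{eq:Phi} is equivalent to
\begin{equation} \label{eq:H}
H'(y)=H(y)^2-\sigma H(qy)^2,\qquad H(0)=1.
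\end{equation}
Whenever $\Phi$ is not involved, we treat $q\in(0,1)$ and $\sigma>0$ as independent parameters.

Since $0\leq qy\leq y$, Picard iteration applies as for an ordinary differential equation. There is a unique maximal solution, it is smooth, and it continues as long as it stays bounded. If two solutions $H,\tilde H$ with nearby parameters obey a common bound on $[0,L]$, then they are uniformly Lipschitz there, and $\Delta(y):=\max_{[0,y]}|H-\tilde H|$ satisfies
\begin{equation*}
\Delta(y)\leq C\bigl(|q-\tilde q|+|\sigma-\tilde\sigma|\bigr)+C\int_0^y\Delta(t)\de t\,.
\end{equation*}
By Gronwall's inequality, existence on $[0,L]$ persists under small changes of $(q,\sigma)$, and $H$ depends continuously on $(q,\sigma)$ in $C^0([0,L])$. By \eqref{eq:H}, the dependence is then continuous in $C^2([0,L])$.

The following observation goes back to \cite[Section~5]{Ley05}; see also \cite[Lemma~2.1]{BNV}.

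\begin{lemma}[Monotonicity] \label{lem:mono}
If $\sigma\leq1$, then $H\geq1$. If $\sigma>1$, there is $Y\in(0,\infty]$ such that $H>0$ and $H'<0$ on $[0,Y)$, and either $Y=\infty$, or $H(Y)=0$ and $H'(Y)<0$.
\end{lemma}

\begin{proof}
For $\sigma=1$ we have $H\equiv1$. Let $\sigma\neq1$, and let $[0,Y)$ be the largest interval on which $H$ exists and is positive. We have $H'(0)=1-\sigma$. At a first zero $y_0\in(0,Y)$ of $H'$ we would have $H(y_0)=\sqrt\sigma\,H(qy_0)$. This is impossible, because on $[0,y_0]$ the function $H$ increases if $\sigma<1$ and decreases if $\sigma>1$. Hence $H'$ keeps its sign on $[0,Y)$. If $\sigma>1$ and $Y<\infty$, then $H$ is bounded and continues past $Y$. Thus $H(Y)=0$ and $H'(Y)=-\sigma H(qY)^2<0$.
\end{proof}

The next lemma is needed only for $\gamma\leq3$. A change of sign for $\sigma$ close to $1$ was sketched in \cite{Ley05} and proved by linearization in \cite[Proposition~2.2]{BNV}. Here it follows from one integration.

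\begin{lemma}[Change of sign] \label{lem:sign}
For every $q_*\in(0,1)$ there is $\e>0$ such that $Y<\infty$ whenever $q\leq q_*$ and $1<\sigma\leq1+\e$.
\end{lemma}

\begin{proof}
Suppose that $q\leq q_*$, $\sigma>1$ and $Y=\infty$. By monotonicity $-H'\geq(\sigma-1)H^2$, so $H^2$ is integrable and $H\to0$. Integrating \eqref{eq:H} over $(0,\infty)$ gives
\begin{equation*}
1=\Bigl(\frac\sigma q-1\Bigr)\int_0^\infty H^2\de y\,,\qquad\text{hence}\qquad \int_0^\infty H^2\de y\leq\frac{q_*}{1-q_*}\,.
\end{equation*}
On the other hand, $(1-H)'\leq\sigma-H^2\leq(\sigma-1)+2(1-H)$, so $H(y)\geq1-(\sigma-1)e^{2y}$. This contradicts the bound on the integral if $\sigma-1$ is small in terms of $q_*$.
\end{proof}


\section{Existence by log-concavity} \label{sect:exist}

We now prove the main theorem.

\begin{theorem}[Existence] \label{thm:exist}
For every $\gamma>1$ there is $\bar b=\bar b(\gamma)>0$ such that \eqref{eq:Phi} with $b=\bar b$ has a solution satisfying
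\begin{equation*}
0<\Phi(x)\leq Ce^{-cx}\qquad\text{for all }x>0,
\end{equation*}
with constants $C,c>0$. Moreover $1\leq 2^{1-1/\bar b}<1+2^{3-\gamma}$. In particular, $\bar b(\gamma)\to1$ as $\gamma\to\infty$.
\end{theorem}

Let $\sigma>1$. On $[0,Y)$ we define the positive functions
\begin{equation*}
p:=-\frac{H'}{H}\,,\qquad P:=p+H\,,
\end{equation*}
so that $H$ is log-concave if and only if $p'\geq0$. Equation \eqref{eq:H} says that $P(y)=\sigma H(qy)^2/H(y)$. Therefore
\begin{equation} \label{eq:P}
(\ln P)'(y)=p(y)-2q\,p(qy)\,.
\end{equation}
Since $P'=p'-pH$, this can be written as
\begin{equation} \label{eq:p}
p'(y)=P(y)\bigl(p(y)-2q\,p(qy)\bigr)+p(y)H(y)\,.
\end{equation}
At the origin we find
\begin{equation} \label{eq:p0}
p(0)=\sigma-1,\qquad p'(0)=(\sigma-1)\bigl(1-\sigma(2q-1)\bigr)\,.
\end{equation}

\begin{lemma}[Log-concavity is strict] \label{lem:strict}
If $p'\geq0$ on $[0,Y)$, then $p'>0$ on $[0,Y)$.
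\end{lemma}

\begin{proof}
Suppose that $p'(y_0)=0$ for some $y_0\in[0,Y)$. By \eqref{eq:P}, $(\ln P)''(y_0)=-2q^2p'(qy_0)\leq0$, that is, $PP''\leq(P')^2$ at $y_0$. At that point $P'=-pH$ and $P''=p''+p^2H$, so
\begin{equation*}
p''(y_0)\leq p^2H\Bigl(\frac HP-1\Bigr)<0\,.
\end{equation*}
Hence $p'<0$ just to the right of $y_0$, contrary to the assumption.
\end{proof}

\begin{proposition}[Shooting] \label{prop:shoot}
Let $s:[\frac12,1]\to(1,\infty)$ be continuous. There is $\bar q\in[\frac12,1)$ such that the solution to \eqref{eq:H} with $(q,\sigma)=(\bar q,s(\bar q))$ has $Y=\infty$ and $p'>0$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
We take $\sigma=s(q)$ and define
\begin{equation*}
S:=\bigl\{q\in[\tfrac12,1)\;:\;p'\geq0\text{ on }[0,Y)\bigr\}\,.
\end{equation*}

\noindent\textit{Step 1: $S$ contains $\frac12$.}
For $q=\frac12$ we have $p'(0)>0$ by \eqref{eq:p0}. At a first zero $y_0\in(0,Y)$ of $p'$ we would have $p(y_0)>p(y_0/2)$, and \eqref{eq:p} would give $p'(y_0)>0$. So $p'$ has no zero.

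\medskip\noindent\textit{Step 2: $S$ has a largest element $\bar q$.}
If $q\notin S$, there is a point $y$ such that $H>0$ on $[0,y]$ and $p'(y)<0$. This remains true for nearby $q$, so $S$ is closed in $[\frac12,1)$. Since $s(1)>1$, formula \eqref{eq:p0} gives $p'(0)<0$ for all $q$ close to $1$. Hence $S$ is compact.

\medskip\noindent\textit{Step 3: $Y=\infty$ for $q=\bar q$.}
By Lemma~\ref{lem:strict}, $p'>0$ on $[0,Y)$. Suppose that $Y<\infty$, and let
\begin{equation*}
W:=(H')^2-HH''.
\end{equation*}
Then $W=H^2p'>0$ on $[0,Y)$, and $W(Y)=H'(Y)^2>0$ by Lemma~\ref{lem:mono}. We can therefore choose $L>Y$ such that $W>0$ on $[0,L]$ and $H(L)<0$. Both inequalities persist for $q$ slightly larger than $\bar q$. For such $q$ the first zero of $H$ lies in $(0,L)$, and $p'=W/H^2>0$ before it. Thus $q\in S$, which contradicts the maximality of $\bar q$.
\end{proof}

Log-concavity gives exponential decay in $y$. To pass to the variable $x$ we use repeated squaring, as in the proof of \cite[Theorem~1]{Ley05}.

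\begin{lemma}[Exponential decay] \label{lem:decay}
If $\Phi$ is a positive solution to \eqref{eq:Phi} and $\Phi(x)\to0$ as $x\to\infty$, then $\Phi(x)\leq Ce^{-cx}$ for some $C,c>0$.
\end{lemma}

\begin{proof}
Let $M(x):=\theta\sup_{x'\geq x}\Phi(x')$. By \eqref{eq:var} and \eqref{eq:H},
\begin{equation*}
-H'(t)\leq\sigma H(qt)^2=\theta\,t^{-2}\,\Phi(t^b/2)^2 .
\end{equation*}
Integration over $t\geq x^{1/b}$ gives $\theta\Phi(x)\leq M(x/2)^2$. Since $M$ is nonincreasing, $M(x)\leq M(x/2)^2$. Choose $x_0>0$ with $M(x_0)\leq e^{-1}$. For $2^nx_0\leq x<2^{n+1}x_0$ with $n\geq0$, we get $M(x)\leq e^{-2^n}\leq e^{-x/(2x_0)}$. On $(0,x_0]$ the function $\Phi$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
If $\gamma>3$, then $\theta>4$, and Proposition~\ref{prop:shoot} applies to $s(q)=\theta q^2$.

If $1<\gamma\leq3$, fix $q_*\in(\theta^{-1/2},1)$ and take $\e$ from Lemma~\ref{lem:sign}, so small that $1+\e\leq\theta q_*^2$. We apply the proposition to $s(q)=\max\{\theta q^2,1+\e\}$. If we had $\theta\bar q^2<1+\e$, then $\bar q<q_*$ and $s(\bar q)=1+\e$, and Lemma~\ref{lem:sign} would give $Y<\infty$. So $s(\bar q)=\theta\bar q^2$ in this case too.

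In both cases, define $\bar b$ by $\bar q=2^{-1/\bar b}$. Then \eqref{eq:var} gives a positive solution $\Phi$ to \eqref{eq:Phi}. From $p\geq p(0)=\sigma-1$ we obtain $H(y)\leq e^{-(\sigma-1)y}$. Hence $\Phi\to0$, and Lemma~\ref{lem:decay} applies. Finally, $\bar q\geq\frac12$, $p'(0)>0$ and \eqref{eq:p0} yield
\begin{equation*}
0\leq2\bar q-1<\frac1{\theta\bar q^2}\leq2^{3-\gamma}. \qedhere
\end{equation*}
\end{proof}


\section{Uniqueness of the critical parameter} \label{sect:unique}

We call $b>0$ \emph{admissible} if \eqref{eq:Phi} has a nonnegative solution that tends to zero as $x\to\infty$. No rate of decay is assumed. Recall from Section~\ref{sect:prelim} that $b$ determines the solution.

\begin{theorem}[Uniqueness] \label{thm:unique}
For every $\gamma>1$, the only admissible value is $\bar b(\gamma)$.
\end{theorem}

The proof follows the crossings of one profile with the dilations of another. It is modelled on the steepness and intersection number arguments for travelling fronts that originate in \cite{KPP37}; see also \cite{DGM14}. We first need rough information on the tails. For admissible $b$, Lemma~\ref{lem:mono} shows that $\sigma>1$ and that $H$ is positive and decreasing on $[0,\infty)$.

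\begin{lemma}[Tails] \label{lem:tails}
If $b$ is admissible, there are $C,c>0$ such that
\begin{equation} \label{eq:tails}
e^{-Cy^b}\leq H(y)\leq Cy^{-1}e^{-cy^b}\qquad\text{for }y\geq1.
\end{equation}
Moreover, $H(qy)/H(y)\to\infty$ as $y\to\infty$.
\end{lemma}

\begin{proof}
The upper bound is Lemma~\ref{lem:decay}; in particular $H$ is integrable. By \eqref{eq:H} and monotonicity,
\begin{equation*}
(\sigma-1)H(qt)^2\leq-H'(t)\leq\sigma H(qt)^2 .
\end{equation*}
The second inequality gives $H(y)\leq\sigma H(qy)\int_y^\infty H(qt)\de t$, which proves the last assertion.

Integrating the first inequality over $[y,y+\ell]$, with $\ell:=1/(\sigma-1)$, gives $H(y)\geq H(q(y+\ell))^2$. Let $y_*>0$ solve $y_*=q(y_*+\ell)$. The positive increasing function $g(t):=-\ln H(y_*+t)$ then satisfies $g(t)\leq2g(qt)$. Given $y\geq1$, let $n\geq0$ be the least integer with $q^ny\leq1$. Then $2^n\leq2y^b$, and
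\begin{equation*}
-\ln H(y)\leq g(y)\leq2^ng(1)\leq2g(1)\,y^b . \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $b_1<b_2$ are both admissible, and let $H_i,q_i,\sigma_i$ be given by \eqref{eq:var}. Set $\rho:=q_2/q_1>1$ and, for $\lambda>0$,
\begin{equation*}
D_\lambda(y):=H_1(y)-\lambda H_2(\lambda y),\qquad A_\lambda(y):=H_1(y)+\lambda H_2(\lambda y)>0 .
\end{equation*}
Let $\Lambda$ be the set of $\lambda>0$ for which there is $z\in[0,\infty)$ with
\begin{equation} \label{eq:cross}
D_\lambda<0\ \text{ on }[0,z),\qquad D_\lambda>0\ \text{ on }(z,\infty).
\end{equation}

\noindent\textit{Step 1: all large $\lambda$ belong to $\Lambda$.}
For large $\lambda$ we have $D_\lambda(0)=1-\lambda<0$. Also, \eqref{eq:tails} and $b_1<b_2$ give
\begin{equation*}
\lambda H_2(\lambda y)\leq C\exp\bigl(-c\lambda^{b_2}y^{b_1}\bigr)<H_1(y)\qquad\text{for all }y\geq1.
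\end{equation*}
So all zeros of $D_\lambda$ lie in $(0,1)$. Let $y$ be one of them and put $t:=\lambda y$. Then $\lambda H_2(t)=H_1(y)\in[H_1(1),1]$, and by \eqref{eq:H}
\begin{equation*}
D_\lambda'(y)=\sigma_2\lambda^2H_2(q_2t)^2-\sigma_1H_1(q_1y)^2
\geq\sigma_2H_1(1)^2\Bigl(\frac{H_2(q_2t)}{H_2(t)}\Bigr)^2-\sigma_1 .
\end{equation*}
The bound $H_2(t)\leq1/\lambda$ forces $t\to\infty$ as $\lambda\to\infty$, uniformly over the zeros. By Lemma~\ref{lem:tails}, for large $\lambda$ we thus have $D_\lambda'>0$ at every zero. Hence there is exactly one zero, and $\lambda\in\Lambda$.

\medskip\noindent\textit{Step 2: if $\rho\lambda\in\Lambda$, then $\lambda\in\Lambda$.}
Subtracting the two equations and using $\sigma_2=\rho^2\sigma_1$, we obtain
\begin{equation*}
D_\lambda'(y)-A_\lambda(y)D_\lambda(y)=-\sigma_1A_{\rho\lambda}(q_1y)\,D_{\rho\lambda}(q_1y)\,.
\end{equation*}
The derivative of $E(y):=D_\lambda(y)\exp\bigl(-\int_0^yA_\lambda\bigr)$ therefore has the sign of $-D_{\rho\lambda}(q_1y)$. Let $z$ be the point that \eqref{eq:cross} provides for $\rho\lambda$. On $[z/q_1,\infty)$ the function $E$ is strictly decreasing, and $|E|\leq|D_\lambda|\to0$ at infinity, so $E>0$ there. On $[0,z/q_1]$ it is strictly increasing. Since $D_\lambda$ has the sign of $E$, we conclude that $\lambda\in\Lambda$.

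\medskip\noindent\textit{Step 3: conclusion.}
By Steps 1 and 2, $\Lambda=(0,\infty)$. For $\lambda<1$ we have $D_\lambda(0)>0$, so $z=0$ in \eqref{eq:cross} and $D_\lambda>0$ everywhere. Taking $\lambda=1/y$ gives
\begin{equation*}
yH_1(y)>H_2(1)>0\qquad\text{for all }y>1.
\end{equation*}
This contradicts the admissibility of $b_1$.
\end{proof}

\begin{remark}
The construction in \cite{BNV} gives the strict inequality $\bar b>1$ for large $\gamma$. It holds for all $\gamma>1$. Suppose that $\bar b=1$. The increasing function $p$ is then bounded, by the lower bound in \eqref{eq:tails}, so $p'$ is positive and integrable. By \eqref{eq:p}, $p'(y)\geq p(0)\int_{y/2}^yp'$. Integration over $y>R$ yields $\int_R^\infty p'\geq p(0)R\int_R^\infty p'$, which is false for $R>1/p(0)$.
\end{remark}


\end{document}
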